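# Polaron phase diagram of the Holstein molecular crystal model: exact results in one and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state spectral weight $Z$ of the Holstein polaron is studied rigorously on the infinite lattice. A correlation inequality shows that every line of constant $Z$ in the phase diagram is a single analytic curve. In one dimension it is proved that $x\le-\ln Z\le x+18x^2$ for all parameters, where $x=g^2(1+2t/\omega_0)(1+4t/\omega_0)^{-3/2}$. The crossover regime $0.1<Z<0.9$ therefore spans a factor between $1.77$ and $4.68$ in the coupling $g$ for every $\omega_0/t$. Higher dimensions behave differently. As $\omega_0/t\to0$, the weight jumps to zero exactly at the classical self-trapping threshold, from an intermediate value in two dimensions and from unity in three or more.

**Introduction.** Carriers dressed by lattice distortions are central to the physics of manganites, cuprates and molecular crystals. The Holstein model [1] is their basic description, and the spectral weight $Z$ measures how much of the bare electron survives the dressing.

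Cataudella, De Filippis and Iadonisi [2] treated the chain with a superposition of large and small polaron trial states. They divided the phase diagram by the lines $Z=0.9$ and $Z=0.1$, and found a broad crossover between them even for slow phonons.

Ground-state energies are now known numerically to as many as 21 digits [3], and compact wave functions are still being refined [4]. The phase diagram of the chain has been followed to small frequencies by numerical and scaling methods [5]. In higher dimensions the static-lattice theory predicts a self-trapping threshold [6]. The computed crossover is indeed sharper there [3], although the relevance of the static picture to the quantum model has been questioned [7]. The main rigorous result is that the ground state is analytic at any $\omega_0>0$ [8].

More has been proved for continuum polarons. The Fröhlich mass increases with the coupling [9]. Polzer has shown that $Z\le m/m^*$ [10] and, for regular interactions, has obtained the analogue of $e^{-g^2}\le Z\le e^{-x}$ and the strong-coupling asymptotics of $\ln Z$ [11]. These results do not determine the Holstein phase diagram, for two reasons: 1) they rely on Gaussian path measures, which the lattice does not have; 2) the exponents $g^2$ and $x$ differ by a factor that diverges as $\omega_0/t\to0$.

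Here we establish the phase diagram for the exact ground state. Lattice versions of the continuum inequalities follow from a correlation inequality for the hopping electron. The main new results are lower bounds on $Z$ that survive the adiabatic limit. They prove the crossover of Ref. [2], with explicit bounds on its position and width, and show that a discontinuity develops in every higher dimension.

**The model.** We consider one electron on $\mathbb Z^d$, set $\omega_0=1$ and $\gamma=g^2$, and measure energies from the bottom of the free band:

$$H=h+\hat N+g(A+A^\dagger),\qquad \hat N=\sum_ia_i^\dagger a_i,\qquad A=\sum_ic_i^\dagger c_i\,a_i .\tag{1}$$

The hopping term $h=-t\Delta$ has dispersion $\varepsilon(p)=2t\sum_\mu(1-\cos p_\mu)$. We write $H_\Omega$ for the operator with $\hat N$ replaced by $\Omega\hat N$, so that

$$H_\Omega(t,\gamma)=\Omega\,H(t/\Omega,\gamma/\Omega^2).\tag{2}$$

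We use the following known fact [8]. The bottom $-b$ of the spectrum is attained at total momentum $k=0$. In that sector it is an isolated simple eigenvalue, and its eigenvector $\psi$ overlaps the phonon vacuum. Both depend analytically on the parameters.

The weight $Z$ is the square of this overlap. The mean phonon number, local distortion and reduced kinetic energy are

$$N=\langle\hat N\rangle_\psi,\qquad S=-\langle A\rangle_\psi/g=\partial b/\partial\gamma,\qquad K=1-\langle h\rangle_\psi/(2dt).$$

With $\int_p$ the normalized Brillouin-zone integral, the lowest-order values of $b$ and $N$ are

$$\alpha=\gamma\int_p\frac1{1+\varepsilon},\qquad x=\gamma\int_p\frac1{(1+\varepsilon)^2}.$$

Let $X_s$ be the random walk that hops to each neighbor at rate $t$, with expectation $\mathbb E$. Integrating out the phonons gives the vacuum amplitude at $k=0$:

$$F(T)=\mathbb E\,e^{I}=Ze^{bT}[1+o(1)],\qquad I=\iint_{0<s<u<T}J(s,u)\,\delta_{X_s,X_u}\,ds\,du,\tag{3}$$

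where $J=\gamma e^{-(u-s)}$. Since the eigenvalue is isolated, this asymptotic form can be differentiated in the parameters, and in $k$ after inserting $e^{ik\cdot X_T}$.

Equation (3) shows that $b$ is convex in $\gamma$. Moreover,

$$\alpha\le b\le\gamma,\qquad b\ge\gamma\sum_i|\varphi_i|^4-t\|\nabla\varphi\|^2\quad\text{for }\|\varphi\|=1,\tag{4}$$

where $\|\nabla\varphi\|^2=\langle\varphi,-\Delta\varphi\rangle$. The first two bounds follow from Jensen's inequality and $\delta\le1$. The last comes from the product of $\varphi$ with a coherent state of amplitudes $-g|\varphi_i|^2$.

*A correlation inequality.* Let $\langle\cdot\rangle$ be the path average with weight $e^I$, for any bounded $J\ge0$ on a finite time interval. Call a *phase* any finite sum $\theta(X)=\sum_jq_j\cdot(X_{u_j}-X_{s_j})$. For any two phases,

$$\langle\cos\theta_1\cos\theta_2\rangle\ge\langle\cos\theta_1\rangle\langle\cos\theta_2\rangle .\tag{5}$$

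We prove this by adapting Ginibre's duplication method [12]. Take an independent copy $X'$ and set $P=(X+X')/2$, $Q=(X-X')/2$. With primes denoting functions of $X'$,

$$\cos\theta+\cos\theta'=2\cos\theta(P)\cos\theta(Q),\qquad \cos\theta-\cos\theta'=-2\sin\theta(P)\sin\theta(Q).$$

The difference of the two sides of (5) is a positive multiple of

$$\mathbb E\big[(\cos\theta_1-\cos\theta_1')(\cos\theta_2-\cos\theta_2')\,e^{I+I'}\big].$$

Write $\delta_{X_s,X_u}=\int_q\cos q\cdot(X_u-X_s)$ and expand the exponential. The result is a positive superposition of terms $\mathbb E[f(P)f(Q)]$ with $f$ real.

Now condition on the times and axes of all hops of the two walks, without recording which walk hops. Each hop is a forward or backward step of $X$ or of $X'$, with equal probabilities. These four cases give the four possible pairs of signs for the steps of $P$ and $Q$. Hence $P$ and $Q$ are conditionally independent and identically distributed. Each term is then the mean of a square, which proves (5).

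Let $n_T$ be the number of hops. It is the limit of $\sum_j(1-\delta_{X_{s_j},X_{s_{j+1}}})$ over fine partitions. Likewise $|X_T|^2=\lim_{q\to0}2q^{-2}\sum_\mu(1-\cos qX_T^\mu)$ when $X_0=0$. By (5) and dominated convergence, both are negatively correlated with every $\delta_{X_s,X_u}$.

A derivative in $J$ is a covariance with $\delta$, and a derivative in $t$ is a covariance with $n_T/t$. Therefore $\langle\delta_{X_s,X_u}\rangle$ is nondecreasing in $J$ and nonincreasing in $t$, while $\langle n_T\rangle$ and $\langle|X_T|^2\rangle$ are nonincreasing in $J$.

In particular, for the kernel in (3), $\langle\delta_{X_s,X_u}\rangle$ increases to a limit $C_\gamma(u-s)\le1$ as the time interval grows to the whole line. Differentiating (3) in the phonon frequency gives

$$N=\lim_{T\to\infty}\frac1T\iint(u-s)J\,\langle\delta_{X_s,X_u}\rangle\,ds\,du=\gamma\int_0^\infty\tau e^{-\tau}C_\gamma(\tau)\,d\tau .\tag{6}$$

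**Analytical results.** We first treat all dimensions together, then the chain, and finally the adiabatic limit for $d\ge2$.

*1) In any dimension, $-\gamma^{-1}\ln Z$ and $N/\gamma$ are nondecreasing in $\gamma$ and nonincreasing in $t$. The quantities $K$ and $m/m^*$ are nonincreasing in $\gamma$. Furthermore $Z\le m/m^*\le1$ and*

$$\max\Big\{x,\frac{b^2}\gamma\Big\}\le\int_0^\gamma N(\gamma')\frac{d\gamma'}{\gamma'}\le-\ln Z\le N\le\gamma .\tag{7}$$

*Proof.* On $[-T,T]$, multiply $J(s,u)$ by $\eta\in[0,1]$ whenever $s<0<u$. The partition function is $F(2T)$ at $\eta=1$. At $\eta=0$ it is $F(T)^2$, because increments are independent. Thus

$$-\ln Z=\lim_{T\to\infty}\gamma\int_0^1d\eta\int_{-T}^0ds\int_0^Tdu\;e^{-(u-s)}\langle\delta_{X_s,X_u}\rangle_\eta .\tag{8}$$

The monotonicity statements follow from (6), (8) and the identities

$$K=\lim\frac{\langle n_T\rangle}{2dtT},\qquad \frac m{m^*}=\lim\frac{\langle|X_T|^2\rangle}{2dtT}.$$

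The modified kernel lies between $\eta J$ and $J$. Hence (8) lies between $\int_0^1N(\eta\gamma)\,d\eta/\eta$ and $N(\gamma)$. From $C_0\le C_\gamma\le1$ we get $x\le N\le\gamma$. Also $N\ge\langle A^\dagger A\rangle_\psi\ge\gamma S^2$, and $\int_0^\gamma S^2d\gamma'\ge b^2/\gamma$ by the Schwarz inequality. This proves (7).

For the mass we argue as in the continuum [10,13]. Expand $e^I$ and regard each factor $\delta_{X_s,X_u}$ as a phonon line covering $(s,u)$. Given the lines, the increments at uncovered times are free and independent of the others. A time $s$ is uncovered with probability $F(s)F(T-s)/F(T)$, which tends to $Z$ away from the ends. So $\langle|X_T|^2\rangle\ge2dtT[Z+o(1)]$. ∎

It follows that $\partial_\gamma(-\ln Z)\ge-\gamma^{-1}\ln Z>0$. For each $0<z<1$ the equation $Z=z$ therefore has exactly one solution $g_z$, which is analytic and nondecreasing in $t/\omega_0$. The monotonicity also gives

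$$g_{0.1}/g_{0.9}\le(\ln0.1/\ln0.9)^{1/2}<4.68,\tag{9}$$

and the first inequality is an equality at $t=0$.

*2) In one dimension, for all $g$ and $t$,*

$$x\le-\ln Z\le N\le x+18x^2,\qquad \alpha\le b\le\alpha+18x^2 .\tag{10}$$

*Moreover, with $\Phi=\min\{g^2,x+x^2\}$, each of $-\ln Z$, $N$ and $b$ lies between $c\Phi$ and $18\Phi$, where $c>0$ is an absolute constant.*

*Proof.* We use an exponential-martingale estimate, in the spirit of Bley and Thomas [14], with a kernel chosen to control $b$ and $N$ together.

Put $R=\sqrt{1+4t}$, $G=(1+h)^{-1}\delta_0$ and $G_2=(1+h)^{-2}\delta_0$. Both functions are even and nonnegative, with $G(0)=1/R$ and $G_2(0)=(R^2+1)/(2R^3)$. In particular $\alpha/2\le x\le\alpha$. The function

$$U(y,\tau)=e^{-\tau}[(1+\tau)G(y)+G_2(y)]$$

satisfies

$$(\partial_\tau-h)U=-(1+\tau)e^{-\tau}\delta_{y,0}.\tag{11}$$

For $y\ne0$ we have $t\Delta U=e^{-\tau}(\tau G+G_2)\ge0$. Since $U$ vanishes at infinity, it is convex and decreasing on $y\ge0$. Its largest step is therefore $U(0,\tau)-U(1,\tau)=(hU)(0,\tau)/(2t)$. Define

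$$\sigma=\gamma\int_0^\infty[U(0,\tau)-U(1,\tau)]\,d\tau=\gamma\Big[\frac4{R(R+1)}+\frac1{R^3}\Big].$$

Let $\tilde I_u$ be the action in (3) up to time $u$, with kernel $\gamma(1+\tau)e^{-\tau}$ at time separation $\tau$. Let

$$Y_u=\gamma\int_0^uU(X_u-X_s,u-s)\,ds\ge0,$$

and let $j_\pm$ be the change of $Y_u$ under a hop by $\pm1$. By (11), between hops $Y+\tilde I$ has derivative $\alpha+x-t(j_++j_-)$. With $\phi(j)=e^j-1-j$, this gives

$$\frac d{du}\mathbb E\,e^{Y+\tilde I}=\mathbb E\Big\{e^{Y+\tilde I}\big[\alpha+x+t\phi(j_+)+t\phi(j_-)\big]\Big\}.$$

By the shape of $U$, the pair $(j_+,j_-)$ is an average of pairs in $[-\sigma,\sigma]^2$ with at most one positive entry. The function $\phi$ is convex, and $\phi(-j)\le\phi(j)$ for $j\ge0$. Hence $\phi(j_+)+\phi(j_-)\le2(\cosh\sigma-1)$, and

$$\mathbb E\,e^{\tilde I_T}\le\exp\{T[\alpha+x+2t(\cosh\sigma-1)]\}.$$

Jensen's inequality and (6) give the lower bound $\mathbb E\,e^{\tilde I_T}\ge F(T)e^{\langle\tilde I_T-I\rangle}=e^{T(b+N)+o(T)}$. Therefore

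$$(b-\alpha)+(N-x)\le2t(\cosh\sigma-1),\tag{12}$$

and both terms on the left are nonnegative.

To simplify (12), put $q=4R^2+R+1$. Substituting $t=(R^2-1)/4$ gives

$$t\sigma^2=\frac{R-1}{R+1}\,\frac{q^2x^2}{(R^2+1)^2}\le16x^2,\qquad \gamma-x=\frac{2(2R^2+R+1)}q\,t\sigma\le\frac43t\sigma .$$

The first estimate uses $(R-1)/(R+1)\le R^2/(R+1)^2$ and $q/(R^2+1)\le(4R+1)/R$.

If $\sigma\le32/27$, then $2(\cosh\sigma-1)\le\frac98\sigma^2$. If $\sigma>32/27$, each of $b-\alpha$ and $N-x$ is at most $\gamma-x\le\frac98t\sigma^2$. In both cases each is at most $18x^2$. Together with (4) and (7), this proves (10) and the upper bounds $18\Phi$.

For the lower bounds, insert in (4) the lowest standing wave on $L=\lceil2\pi^2t/\gamma\rceil$ sites. Since $x^2\le\gamma^2/(4t)$,

$$b\ge\frac\gamma L-\frac{\pi^2t}{L^2}\ge\frac\gamma{2L}\ge\frac1{20}\min\{\gamma,x^2\}.$$

Combined with $b\ge x$, this yields $b\ge\Phi/21$.

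For $\Omega>1$, the rescaling (2) replaces $\alpha$ and $x$ by numbers at most $2x\Omega^{-3/2}$. By (4) and (10), the binding energy of $H_\Omega$ obeys $b_\Omega\le72\Phi/\sqrt\Omega$. Using $\psi$ as a trial state for $H_\Omega$ gives $(\Omega-1)N\ge b-b_\Omega$. A large fixed $\Omega$ then gives $N\ge c'\Phi$. Finally, (7) and the monotonicity of $N$ imply $-\ln Z\ge N(\gamma/2)\ln2\ge c\Phi$. ∎

According to (10), on the line $Z=z$ one has

$$\frac{\sqrt{1+72\ln(1/z)}-1}{36}\le g_z^2\,\frac{1+2t/\omega_0}{(1+4t/\omega_0)^{3/2}}\le\ln\frac1z .\tag{13}$$

Thus $0.0536<x<0.1054$ on the line $Z=0.9$, and $0.3309<x<2.303$ on the line $Z=0.1$. With (9),

$$1.77<g_{0.1}/g_{0.9}<4.68\qquad\text{for every }\omega_0/t .\tag{14}$$

This proves that the crossover of Ref. [2] keeps a finite relative width however slow the phonons are. In the adiabatic limit both lines lie at $g$ of order $(t/\omega_0)^{1/4}$.

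The identification of $Z<0.1$ with a small polaron, however, fails in that limit. On any line $Z=z$, convexity and (10) give $\gamma S\le b(2\gamma)=O(1)$. The identity $-b=2t(1-K)+N-2\gamma S$ gives $t(1-K)\le\gamma S$. Hence

$$S=O\big(\sqrt{\omega_0/t}\big),\qquad 1-K=O(\omega_0/t).$$

The weight is lost while the distortion on the electron's site is still negligible. This confirms the large adiabatic polaron regime described in Ref. [5].

We turn to $d\ge2$. The adiabatic limit is $t\to\infty$ at fixed $\beta=\gamma/t=2d\lambda$, where $\lambda$ is the usual coupling ratio. The threshold of the static theory [6] is

$$\beta_c=\inf_{\|\varphi\|=1}\frac{\|\nabla\varphi\|^2}{\sum_i|\varphi_i|^4},\qquad 2\le\beta_c\le2d .$$

The upper bound comes from a single site. The lower bound is Ladyzhenskaya's inequality in each lattice plane, obtained by applying $\max|\varphi|^2\le\|\varphi\|\|\nabla\varphi\|$ along rows and columns.

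*3) Let $d\ge2$ and $t\to\infty$ at fixed $\beta>0$. If $\beta>\beta_c$, then $Z$ vanishes exponentially in $t$. If $\beta<\beta_c$ and $d\ge3$, then $N\to0$, $Z\to1$ and $m^*/m\to1$. If $\beta<\beta_c$ and $d=2$, then*

$$z_0\le\liminf Z\le\limsup Z\le e^{-\beta/4\pi},\tag{15}$$

*where $z_0>0$ does not depend on $\beta$.*

*Proof.* For $\beta>\beta_c$, (4) gives $b\ge c_\beta t$ with $c_\beta>0$. Then (7) gives $-\ln Z\ge c_\beta^2t/\beta$.

Let $\beta<\beta_c$. In this limit $x\to\beta/4\pi$ for $d=2$, and $x\to0$ for $d\ge3$. By (7), it remains to bound $N$ from above. We treat states with many and with few phonons separately.

*Many phonons.* Following the strategy of Lieb and Thomas [15], localize the electron in cubes of side $\ell$ by a smooth partition of unity. This costs an energy $O(t/\ell^2)$. Drop the oscillators outside the cube. For those inside, use $a_i^\dagger a_i\ge u_i^2-\frac12$, where $u_i=(a_i+a_i^\dagger)/2$.

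Take $\Omega=\beta/\beta_c$. For any numbers $u_i$ and any normalized $\varphi$,

$$t\|\nabla\varphi\|^2+\sum_i\big(\Omega u_i^2+2gu_i|\varphi_i|^2\big)\ge t\Big(\|\nabla\varphi\|^2-\beta_c\sum_i|\varphi_i|^4\Big)\ge0 .$$

So $H_\Omega\ge-O(t/\ell^2+\ell^d)$. Choosing $\ell\sim t^{1/(d+2)}$ gives

$$H\ge(1-\beta/\beta_c)\hat N-O(t^{d/(d+2)}).\tag{16}$$

*Few phonons.* We show that, for some $\rho>0$ independent of $t$,

$$H\ge-\alpha-D\qquad\text{on states with }\hat N\le\rho t .\tag{17}$$

For $d\ge3$ this holds for any $\beta$ and any $D>0$. For $d=2$ it holds for all $\beta\le4.05$, with an absolute constant $D$.

For $n\ge1$, split $\varepsilon(p)+n=B_n(p)+w_n(p)$ into two positive even functions. Let $\Psi_n$ be the $n$-phonon component of a state. Then

$$2g|\langle\Psi_{n+1},A^\dagger\Psi_n\rangle|\le\langle\Psi_{n+1},B_{n+1}\Psi_{n+1}\rangle+\gamma\langle\Psi_n,AB_{n+1}^{-1}A^\dagger\Psi_n\rangle .\tag{18}$$

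Let $\Gamma$ be the real-space kernel of $B_{n+1}^{-1}$, and $\Psi_n(i)$ the phonon vector with the electron at $i$. As in Ref. [16], normal ordering separates a diagonal term from an exchange term:

$$\langle\Psi_n,AB_{n+1}^{-1}A^\dagger\Psi_n\rangle=\Gamma(0)\|\Psi_n\|^2+\sum_{i,j}\Gamma(i-j)\langle a_j\Psi_n(i),a_i\Psi_n(j)\rangle .$$

Suppose that $\|v\|_4^2\le\kappa_n\langle v,w_nv\rangle$ for every lattice function $v$. Applying the Schwarz inequality, and then this bound to each component of $a_j\Psi_n$, shows that the exchange term is at most

$$\sum_{i,j}|\Gamma(i-j)|\,\|a_j\Psi_n(i)\|^2\le n\kappa_n\|\Gamma\|_2\langle\Psi_n,w_n\Psi_n\rangle .$$

Now sum (18) over $n$. The terms $B_n$ and $w_n$ are absorbed by $h+\hat N$ provided that

$$\gamma n\,\kappa_n\|1/B_{n+1}\|_2\le1\qquad(1\le n\le\rho t),\tag{19}$$

where norms of functions of $p$ refer to $\int_p$. Under this condition $H\ge-\gamma\sup_{n\ge1}\int_pB_n^{-1}$ on the states considered.

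The Hausdorff–Young and Hölder inequalities give

$$\|v\|_4^2\le\|\hat v\|_{4/3}^2\le\|1/w_n\|_2\,\langle v,w_nv\rangle .\tag{20}$$

For $d\ge3$ take $B_n=\vartheta(\varepsilon+n)$ with $0<\vartheta<1$, and $\kappa_n=\|1/w_n\|_2$. With $\nu=n/t$, the left side of (19) is at most

$$\frac\beta{\vartheta(1-\vartheta)}\int_p\frac\nu{(\varepsilon/t+\nu)^2}.$$

This tends to zero with $\nu$ by dominated convergence, because $t/\varepsilon$ is integrable. For small $\rho$ we obtain $H\ge-\alpha/\vartheta$. Since $\alpha$ is bounded in $t$, taking $\vartheta$ near one proves (17).

For $d=2$, $\alpha$ diverges logarithmically, so $B_n/\varepsilon$ must approach one at high energy. Take

$$w_n=nW(\varepsilon/n),\qquad W(s)=\min\{(1+s)/2,\;10(1+s)^{3/4}\}.$$

Then $B_n\ge(\varepsilon+n)/2$ and $\int_0^\infty W^{-2}ds\le4.02$.

For a decreasing integrable $f\ge0$, the quantity $\nu^{-1}\int_pf(\varepsilon/n)$ is bounded uniformly in $\nu$, and tends to $(4\pi)^{-1}\int_0^\infty f$ as $\nu\to0$. This follows by rescaling $p$ and using $\varepsilon\ge4t|p|^2/\pi^2$. Since

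$$B_n^{-1}-(\varepsilon+n)^{-1}\le\frac{20}n(1+\varepsilon/n)^{-5/4},$$

we obtain $\gamma\int_pB_n^{-1}\le\alpha+D$. In the same way, as $\nu\to0$,

$$nt\,\|1/B_{n+1}\|_2^2\le\frac1\pi+o(1),\qquad nt\,\|1/w_n\|_2^2\le\frac{1.005}\pi+o(1).$$

Momenta outside the square $|p_\mu|<\pi/2$ contribute only $o(1)$ to the last expression.

If $\hat v$ is supported inside that square, $\sum_i|v_i|^4$ contains no umklapp terms and equals the corresponding integral over $\mathbb R^2$. There the sharp Hausdorff–Young inequality [17] states that $\|v\|_4^2\le(16/27)^{1/2}\|\hat v\|_{4/3}^2$. Splitting a general $\hat v$ into its parts inside and outside the square, and using (20) for the latter, we may take

$$\kappa_n=\big[(16/27)^{1/2}+o(1)\big]\,\|1/w_n\|_2 .$$

The left side of (19) is then at most $4\sqrt{1.005}\,\beta/(3\sqrt3\,\pi)+o(1)$. The first term is below $0.996$ for $\beta\le4.05$. This proves (17).

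*Joining the two regions.* The bounds (16) and (17) are translation invariant. They hold at almost every total momentum, and by continuity at $k=0$.

Choose functions of $\hat N$ with $\chi_1^2+\chi_2^2=1$ and slopes $O(1/t)$, such that $\chi_1=1$ below $\rho t/2$ and $\chi_1=0$ above $\rho t$. The difference $H-\sum_r\chi_rH\chi_r$ is the interaction with its matrix elements multiplied by $\frac12\sum_r[\chi_r(n+1)-\chi_r(n)]^2$. Its norm is $O(g\sqrt t/t^2)=O(1/t)$. Since $H+b\ge0$ and $(H+b)\psi=0$,

$$0\le\langle\chi_r\psi,(H+b)\chi_r\psi\rangle\le O(1/t),\qquad r=1,2.$$

For $r=2$, (16) gives $\langle\hat N\chi_2^2\rangle_\psi\to0$.

For $r=1$, write $H=(1-\Omega)\hat N+H_\Omega$ with $\Omega=0.99$, and apply (17) to $H_\Omega$ through (2), with $\rho$ chosen accordingly. This is allowed for $d=2$ because $\beta/\Omega<4/0.99<4.05$. Using $b\ge\alpha$ and $\gamma\int_p(\Omega+\varepsilon)^{-1}-\alpha\le(1-\Omega)x/\Omega$, we find

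$$N\le x/0.99+100D+o(1).$$

For $d\ge3$, $D$ is arbitrary, so $N\to0$. For $d=2$, $\limsup N$ is bounded by an absolute constant. The inequalities $e^{-N}\le Z\le m/m^*\le1$ complete the proof. ∎

For $d\ge3$, all the lines $Z=z$ thus converge to $\lambda_c=\beta_c/2d$, and the intermediate regime disappears. For $d=2$, the lines with $z<z_0$ converge to $\lambda_c$. The line $Z=0.9$ stays strictly below it, because $4\pi\ln(10/9)<2\le\beta_c$. Table 1 summarizes the three cases.

In conclusion, the broad crossover found variationally in Ref. [2] is a property of the exact one-dimensional ground state, and $-\ln Z$ is determined up to absolute constants over the whole phase diagram. In higher dimensions the quantum model develops a discontinuity at the static threshold as $\omega_0/t\to0$, in agreement with the trend seen numerically [3]. These results hold on the infinite lattice and cover the adiabatic limit, but at a given parameter point they do not compete with numerical precision. The constant 18 is not optimized. We have not determined the best $z_0$, the limiting curve $Z(\lambda)$ in two dimensions, or the behavior exactly at $\lambda_c$.

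**Table 1.** The spectral weight as $\omega_0/t\to0$.

| Dimension | $Z$ at fixed $\lambda>0$ | Lines $Z=z$ |
|---|---|---|
| $1$ | tends to $0$ | $\lambda_z$ is of order $\sqrt{\omega_0/t}$, and $1.77<g_{0.1}/g_{0.9}<4.68$ |
| $2$ | between $z_0$ and $e^{-\lambda/\pi}$ below $\lambda_c$; tends to $0$ above | $\lambda_z\to\lambda_c$ for $z<z_0$; $\lambda_{0.9}$ stays below $\lambda_c$ |
| $\ge3$ | tends to $1$ below $\lambda_c$ and to $0$ above | $\lambda_z\to\lambda_c$ for every $z$ |

**References**

1. T. Holstein, Ann. Phys. (N.Y.) **8**, 325 (1959).
2. V. Cataudella, G. De Filippis and G. Iadonisi, arXiv:cond-mat/0011180.
3. J. Bonča, S. A. Trugman and I. Batistić, Phys. Rev. B **60**, 1633 (1999); L.-C. Ku, S. A. Trugman and J. Bonča, Phys. Rev. B **65**, 174306 (2002).
4. C. M. Walsh, I. Boettcher and F. Marsiglio, arXiv:2603.07290; H. Wu, M. K. A. Baumgarten, T. Jiang and J. Lee, arXiv:2608.04979.
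5. O. S. Barišić and S. Barišić, arXiv:0802.1154; A. Alvermann, H. Fehske and S. A. Trugman, arXiv:1001.2482.
6. D. Emin and T. Holstein, Phys. Rev. Lett. **36**, 323 (1976); G. Kalosakas, S. Aubry and G. P. Tsironis, Phys. Rev. B **58**, 3094 (1998); M. I. Weinstein, Nonlinearity **12**, 673 (1999).
7. A. H. Romero, D. W. Brown and K. Lindenberg, arXiv:cond-mat/9806031.
8. H. Löwen, Phys. Rev. B **37**, 8661 (1988); B. Gerlach and H. Löwen, Rev. Mod. Phys. **63**, 63 (1991).
9. R. Bazaes, C. Mukherjee, M. Sellke and S. R. S. Varadhan, arXiv:2307.13058.
10. S. Polzer, arXiv:2607.05286.
11. S. Polzer, arXiv:2612.31571.
12. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). For related uses with height functions and self-repelling walks, see D. van Engelenburg and M. Lis, arXiv:2303.08596, and T. Schmidt and M. Sellke, arXiv:2602.14497.
13. C. Mukherjee and S. R. S. Varadhan, arXiv:1802.05696.
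14. G. A. Bley and L. E. Thomas, Commun. Math. Phys. **350**, 79 (2017).
15. E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997).
16. J. Lampart and J. Schmidt, Commun. Math. Phys. **367**, 629 (2019).
17. W. Beckner, Ann. Math. **102**, 159 (1975).
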